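# A short proof of the Verlinde/Grassmannian correspondence, in every rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ruan and Zhang identified level-$l$ parabolic Verlinde numbers of rank $n\le 2$ with $K$-theoretic quasimap invariants of $\mathrm{Gr}(n,N)$ for $N\ge n+2l$. We give a short proof that works for every $n$ and for $N\ge n+l$, and that identifies the individual cohomology groups. The two sides are joined by a chain of open immersions, and the local cohomology along each complement vanishes by a count of $\mathbb G_m$-weights. We also show by example that the printed statement of Ruan and Zhang needs two corrections: a dual, and a degree bound that their proof assumes.

## 1. The theorem

### 1.1. The two sides

We work over $\mathbb C$. Fix a smooth connected projective curve $C$ of genus $g\ge0$, distinct points $x_0,p_1,\dots,p_k\in C$, and integers $l\ge1$, $N\ge n\ge1$ and $d\ge0$. To each $p\in\{p_1,\dots,p_k\}$ attach integers
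$$\lambda_{p,1}\ge\dots\ge\lambda_{p,n}\qquad\text{with}\qquad\lambda_{p,1}-\lambda_{p,n}<l .$$
This includes the set $\mathrm P'_l$ of [RZ], which is defined by $0\le\lambda_{p,i}<l$. Put $|\lambda|=\sum_{p,i}\lambda_{p,i}$, and assume that
$$e=l(1-g)+(ld-|\lambda|)/n$$
is an integer.

**Parabolic bundles.** Consider bundles $E$ of rank $n$ and degree $d$ on $C$, with an increasing filtration $(E_p^{\le b})_{b\in\mathbb Z}$ of each fibre $E_p$ such that $\dim\mathrm{gr}_bE_p$ is the multiplicity of $b$ in $\lambda_p$. As in [RZ], $\mathrm{gr}_b$ has parabolic weight $(l-1-b)/l$; only the differences of these weights matter. The stack of such bundles carries the line bundle
$$\Theta=(\det R\Gamma(E))^{-l}\otimes(\det E_{x_0})^e\otimes\bigotimes_{p,b}(\det\mathrm{gr}_bE_p)^b .$$
On the semistable locus $\mathcal P^{ss}$, it descends to the theta bundle $\Theta_\lambda$ on the moduli space $U=U(n,d,\lambda)$ [MS, P]. Since $U$ is a good quotient,
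$$H^*(\mathcal P^{ss},\Theta)=H^*(U,\Theta_\lambda).\tag{1}$$
The *Verlinde number* is $\chi(U,\Theta_\lambda)$.

**Quasimaps.** Let $\overline M=\overline{\mathcal M}^{\,0+}_{C,k}(\mathrm{Gr}(n,N),d)$ be the proper Deligne–Mumford stack of $(0+)$-stable quasimaps with a component parametrized by $C$ and markings $p_i'$ over $p_i$ [CKM, MOP, RZ]. Stability forbids unmarked rational tails, so its points are the following triples $(C',E,s)$.

- The curve $C'$ is $C$ with a chain of projective lines, called *bubbles*, attached at each $p_i$. The marking $p_i'$ is a smooth point on the last bubble, or is $p_i$ if the chain is empty.
- The bundle $E$ on $C'$ has rank $n$, degree $d$, and positive degree on every bubble.
- The tuple $s\in H^0(E)^N$ generates $E$ except at finitely many *base points*, none of which is a node or a marking.

Let $\mathbb S_\mu$ be the irreducible representation of $\mathrm{GL}_n$ with highest weight $\mu$, and put
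$$\mathcal V=(\det R\Gamma(C',E))^{-l}\otimes(\det E_{x_0})^e\otimes\bigotimes_{i=1}^k\mathbb S_{\lambda_{p_i}}(E_{p_i'}).$$

**Theorem 1.** *Assume that*
$$N\ge n+l,\qquad n+l-N\le\lambda_{p,i}\le l\quad\text{for all }p,i,\tag{2}$$
*and that*
$$d>n(g-1),\qquad l\,\bigl(d-n(g-1)\bigr)\ge\sum_{p,i}(\lambda_{p,i}-\lambda_{p,n}).\tag{3}$$
*Then*
$$\chi(\overline M,\mathcal O^{\rm vir}\otimes\mathcal V)=\chi(U,\Theta_\lambda).$$

More precisely, we represent $\mathcal O^{\rm vir}$ by a Koszul complex $K$ and show that the hypercohomology of $K\otimes\mathcal V$ is $H^*(U,\Theta_\lambda)$.

### 1.2. Relation to the statement of Ruan and Zhang

The main theorem of [RZ, Theorem 1.2] asserts this equality for $n\le2$, $N\ge n+2l$, $\lambda_p\in\mathrm P'_l$ and $d>n(g-1)$, provided that stable parabolic bundles exist. Read literally it is false, for two reasons. Section 5 gives counterexamples.

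1. **The dual.** The insertion is printed as $\mathbb S_\lambda(E^\vee)$. The insertion that matches the printed $e$ and $\Theta_\lambda$ is $\mathbb S_\lambda(E)$.
2. **The degree.** The rank two proof assumes $d>2g-2+k$ [RZ, Theorems 1.4 and 5.1]. The main theorem omits this hypothesis, and some such bound is necessary.

Theorem 1 contains the whole corrected statement. For $\lambda_p\in\mathrm P'_l$, condition (2) is just $N\ge n+l$. The second inequality in (3) is automatic for $n=1$, and for $n=2$ it follows from $d\ge2g-2+k$.

One could instead keep the insertion $\mathbb S_\lambda(E^\vee)$ and replace $\lambda_p$ by $(-\lambda_{p,n},\dots,-\lambda_{p,1})$ in $e$ and on the Verlinde side. Theorem 1 also gives that version, for $N\ge n+2l$.

### 1.3. Previous work and what is new

To my knowledge, the only previous proof is that of [RZ], which leaves higher rank open. Its first half follows Thaddeus [Th] and Bertram–Daskalopoulos–Wentworth [BDW]. It constructs moduli of $\delta$-stable parabolic pairs by GIT, analyses the flips between them, and uses the rational singularities of $U$. Its second half follows Zhou [Z]. It constructs a master space, proves properness and projectivity results, applies virtual localization, and estimates the $K$-theoretic $I$-function of the Grassmannian.

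There is related later work. Sinha and Zhang [SiZ] use the second half of that proof, and obtain formulas with level on Quot schemes of $\mathbb P^1$. Halpern-Leistner and Fernandez Herrero [HF] stratify stacks of gauged maps from a smooth curve, and compare cohomology for sufficiently high powers of the polarization. Stephens [St] constructs $\Theta$-stratifications for the $\epsilon$-wall-crossing of quasimaps to projective space.

The proof below replaces both halves of the proof in [RZ] by one elementary lemma, applied to four kinds of strata. It uses no result proved in [RZ] and evaluates neither side. It also removes the restriction on the rank, lowers the bound on $N$, and does not require stable bundles to exist.

The lemma is Teleman's weight argument [Te], in a form suggested by the work of Halpern-Leistner [HL]; we prove it in full. Twisting by a divisor to embed in a smooth space is a standard device, used in [BDW, RZ]. The new ingredients are the choice of intermediate stacks and the weight estimates on their strata. Beyond the definitions of the two sides, we use only standard facts: local cohomology, deformation theory of bundles and nodal curves, Quot schemes, parabolic Harder–Narasimhan filtrations [Se], and the Borel–Weil–Bott theorem.

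## 2. Removing a stratum

### 2.1. The weight lemma

Let $\mathbb G_m$ act on $\mathbb A^1$ so that the coordinate function $t$ has weight $-1$. A *degeneration* of a stack $S$ is a morphism
$$\phi:[\mathbb A^1/\mathbb G_m]\times S\to S$$
whose restriction to $\{1\}\times S$ is isomorphic to the identity. Thus it places each object of $S$, functorially, in an equivariant family over $\mathbb A^1$. The *weights* of a vector bundle $W$ on $S$ are the weights of $\mathbb G_m$ on the fibres of $\phi^*W$ over $t=0$.

**Lemma 2.** *Let $X$ be a smooth algebraic stack of finite type, and $W$ a vector bundle on $X$. Let $S\subset X$ be a smooth closed substack with normal bundle $\mathcal N$ and with a degeneration. If the weights of $\mathcal N$ are $\le0$ and those of $W|_S\otimes\det\mathcal N$ are $<0$, then $H^*_S(X,W)=0$.*

*Proof.* First let $W'$ be a vector bundle on $S$ with negative weights. Over an affine chart $\operatorname{Spec}A\to S$, the bundle $\phi^*W'$ is a finitely generated graded $A[t]$-module $M$. Its piece of highest weight injects into $M/tM$, so all weights of $M$ are negative. Derived pushforward to $S$ takes the weight zero part, so $\phi^*W'$ has no cohomology. The identity of $H^*(S,W')$ factors through the cohomology of $\phi^*W'$. Hence $H^*(S,W')=0$.

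We may assume that $S$ has pure codimension $c$; let $I$ be its ideal. The only nonzero local cohomology sheaf of $W$ is
$$\mathcal H^c_S(W)=\varinjlim_j\mathcal Ext^c(\mathcal O_X/I^j,W).$$
It has an exhaustive increasing filtration with quotients $W|_S\otimes\det\mathcal N\otimes\operatorname{Sym}^j\mathcal N$, $j\ge0$. These have negative weights and hence no cohomology. Cohomology on $X$ commutes with filtered colimits, so the lemma follows. ∎

### 2.2. The Koszul complex

Fix a reduced divisor $D\subset C$ of degree $2g$ avoiding the $p_i$. The curves $(C',p_1',\dots,p_k')$ of §1.1 form a smooth stack, on which the smoothing parameters of the nodes are independent local coordinates [ACFW]. The stack of such curves together with a bundle, with or without flags, is also smooth.

Over its open part where $H^1(E(D))=0$, the spaces $H^0(E(D))^N$ form a vector bundle. An *ambient stack* is an open substack $X$ of finite type in the total space of this bundle. So $X$ is smooth, and it parametrizes triples $(C',E,s)$ with $s\in H^0(E(D))^N$.

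The restriction $s|_D$ is a section of the vector bundle $B=H^0(E(D)|_D)^N$ on $X$. Its zero locus $Y$ consists of the triples with $s\in H^0(E)^N$. Let $K=\bigwedge^\bullet B^\vee$ be its Koszul complex, and put
$$\mathbb H(X,W)=\mathbb H^*(X,K\otimes W).$$

The complex $H^0(E(D))^N\to B$ represents $R\Gamma(E)^N$. This presentation of $Y$ therefore induces the standard obstruction theory relative to the stack of curves with bundles [CKM, §4.5]. Relative to the stack of curves alone, it becomes $R\mathrm{Hom}(E^\vee,\mathcal O^N/E^\vee)$, the form used in [MOP] and [RZ, §6]. The virtual structure sheaf [L] of a zero locus is the alternating sum of its Koszul homology sheaves. So if $Y$ is a proper Deligne–Mumford stack, then
$$\chi(Y,\mathcal O^{\rm vir}\otimes W)=\sum_i(-1)^i\dim\mathbb H^i(X,K\otimes W).\tag{4}$$

**Corollary 3.** *Let $X$ be an ambient stack, $Z\subset X$ a closed substack, and $S\subset Z$ a smooth open substack containing $Z\cap Y$. Suppose that $S$ has a degeneration for which its normal bundle $\mathcal N$ has weights $\le0$ and every $W\otimes\bigwedge^iB^\vee\otimes\det\mathcal N$ has weights $<0$. Then $\mathbb H(X,W)\cong\mathbb H(X\setminus Z,W)$.*

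*Proof.* The complex $K$ is exact away from $Y$, so deleting the closed set $Z\setminus S$ changes nothing. Then $S$ is closed, and Lemma 2 applies to each term of $K\otimes W$. ∎

For $0\le j\le k$, let $Q_j$ be the ambient stack, without flags, defined by these conditions:

- bubbles occur only over $p_1,\dots,p_j$, and $E$ has positive degree on each of them;
- $s$ has finitely many base points as a tuple of sections of $E(D)$, and none is a node or one of $p_1',\dots,p_j'$.

It is of finite type, because the number of bubbles is at most $\deg E(D)$ and $E(D)^\vee$ is a subsheaf of $\mathcal O^N$.

Since $H^1(C',\mathcal O(D))=0$, we have
$$H^1(F(D))=0\quad\text{whenever global sections generate }F\text{ outside a finite set.}\tag{5}$$
Hence the zero locus $Y$ in $Q_k$ is all of $\overline M$, and the zero locus in $Q_0$ is the Quot scheme of $C$. By (4), Theorem 1 follows from the next two propositions.

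**Proposition 4.** *If $N\ge n+l$ and (3) holds, then $H^*(U,\Theta_\lambda)\cong\mathbb H(Q_0,\mathcal V)$.*

**Proposition 5.** *If (2) holds, then $\mathbb H(Q_{j-1},\mathcal V)\cong\mathbb H(Q_j,\mathcal V)$ for $1\le j\le k$.*

## 3. Proof of Proposition 4

### 3.1. Slopes

In this section $C'=C$. Subbundles and quotient bundles of a parabolic bundle carry the induced filtrations, and a *parabolic map* is one that preserves filtrations. Put
$$h(F)=l\chi(F)-\sum_{p,b}b\dim\mathrm{gr}_bF_p-e\operatorname{rk}F .$$
This function is additive in exact sequences, and $h(F)=l\operatorname{rk}F\cdot(\mu_{\rm par}(F)-\mu_{\rm par}(E))$. So $h(E)=0$, and $E$ is semistable exactly when $h\le0$ on all its subbundles.

If $E=F\oplus G$ and $\mathbb G_m$ acts on the summands with weights $u$ and $v$, then the definition of $\Theta$ gives
$$\operatorname{wt}\Theta=-u\,h(F)-v\,h(G).\tag{6}$$

The second inequality in (3) says that $e+\sum_p\lambda_{p,n}\ge0$. Hence every subquotient $G$ of $E$ satisfies
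$$h(G)\le l\chi(G).\tag{7}$$
It follows that, for a subbundle $F\subset E$,
$$H^1(F(D))=0\quad\text{whenever }h\ge0\text{ on all quotient bundles of }F.\tag{8}$$
Indeed, otherwise Serre duality gives a nonzero map $F\to\omega_C(-D)$. Its image has degree $\le-2$, so it has $h<0$ by (7).

By a *family of parabolic subbundles* we mean a family of subbundles for which the maps $F_p\to E_p/E_p^{\le b}$ have locally free cokernels.

**Lemma 6.** *(a) Let $F\to F'$ be an injective parabolic map between bundles of the same rank, whose filtrations at each $p$ jump only in $[\lambda_{p,n},\lambda_{p,1}]$. Then $h(F)\le h(F')$, with equality only for an isomorphism of parabolic bundles.*

*(b) In a family of parabolic bundles over a discrete valuation ring, let $F$ be a subbundle of the generic fibre and $F'$ the saturation of its flat limit. Then $h(F)\le h(F')$. If equality holds, $F$ extends to a family of parabolic subbundles.*

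*Proof.* (a) Let $m_p$ be the length of $F'/F$ at $p$. The kernel of $F_p\to F'_p$ has dimension at most $m_p$, so $\dim (F'_p)^{\le b}\ge\dim F_p^{\le b}-m_p$. Summation by parts gives
$$h(F')-h(F)=l\cdot\operatorname{length}(F'/F)+\sum_p\ \sum_{b=\lambda_{p,n}}^{\lambda_{p,1}-1}\bigl(\dim (F'_p)^{\le b}-\dim F_p^{\le b}\bigr).$$
Each inner sum has fewer than $l$ terms, which proves both claims.

(b) Give the flat limit of $F$ the limit of the filtrations of $F$, and apply (a) to its inclusion in $F'$. ∎

### 3.2. A stack containing both sides

Say that a subbundle $F\subset E$ *contains* $s$ if $s\in H^0(F(D))^N$. Let $X$ be the stack of parabolic bundles $E$ with $H^1(E(D))=0$, together with $s\in H^0(E(D))^N$, possibly zero, such that
$$h(F)\le0\quad\text{for every subbundle }F\text{ containing }s.\tag{$*$}$$

The bundles with $H^1(E(D))=0$ form a bounded family, and so do their subbundles with $h>0$. The locus where $(*)$ fails is therefore constructible. It is closed by Lemma 6(b), since $F'$ contains $s$ if $F$ does. Thus $X$ is an ambient stack.

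Condition $(*)$ holds if $E$ is semistable, and it holds if $s$ generates $E(D)$ generically. These conditions define open substacks $X^{ss}$ and $X^{\rm gen}$ of $X$.

By (8), $X^{ss}$ is the total space of the vector bundle $H^0(E(D))^N$ over all of $\mathcal P^{ss}$. The pushforward of $K\otimes\Theta$ to $\mathcal P^{ss}$ is built from the bundles
$$\Theta\otimes\textstyle\bigwedge^iB^\vee\otimes\operatorname{Sym}^j\bigl(H^0(E(D))^N\bigr)^\vee .$$
Scalar automorphisms of $E$ act on these with weight $-i-j$, so only the term $i=j=0$ has cohomology. By (1),
$$\mathbb H(X^{ss},\Theta)=H^*(U,\Theta_\lambda).$$

The map $X^{\rm gen}\to Q_0$ is a fibre product of flag bundles. By Borel–Weil–Bott, the derived pushforward of $\bigotimes_b(\det\mathrm{gr}_bE_p)^b$ is $\mathbb S_{\lambda_p}(E_p)$. So
$$\mathbb H(X^{\rm gen},\Theta)=\mathbb H(Q_0,\mathcal V).$$

It remains to identify both groups with $\mathbb H(X,\Theta)$. We treat the two complements together.

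### 3.3. The strata

Attach a subbundle $F$ to each point of $X$ in one of two ways, ordering pairs lexicographically.

- **Case I.** $F$ maximizes $(h(F),\operatorname{rk}F)$ among all subbundles. It is the step of the Harder–Narasimhan filtration that collects the slopes $\ge\mu_{\rm par}(E)$.
- **Case II.** $F$ maximizes $(-\operatorname{rk}F,h(F))$ among the subbundles containing $s$. Thus $F(D)$ is the saturation of the image of $s$.

In each case $F$ is unique. The maximum $\alpha$ takes finitely many values by boundedness, and it is upper semicontinuous by Lemma 6(b). Its least possible value occurs exactly when $F=E$, that is, on $X^{ss}$ in Case I and on $X^{\rm gen}$ in Case II. We remove the other level sets in decreasing order of $\alpha$.

Fix one of these values $\alpha$, and let $X_{\le\alpha}$ be what remains of $X$ at that stage. Let $Z$ parametrize points of $X_{\le\alpha}$ together with a parabolic subbundle $F$ of invariant $\alpha$, containing $s$ in Case II. Put $G=E/F$, and let $\mathcal H\subset F^\vee\otimes G$ be the sheaf of parabolic maps.

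The map $Z\to X_{\le\alpha}$ is injective by the uniqueness of $F$, and proper by Lemma 6(b). A relative tangent vector is an element $\psi\in H^0(\mathcal H)$, with $\psi(s)=0$ in Case II. In Case I it vanishes because all slopes of $F$ exceed all slopes of $G$. In Case II it vanishes because $s$ generates $F(D)$ generically. So the map is a closed immersion.

Let $S\subset Z$ be the open substack where $H^1(F(D))=0$ and, in Case II, $\deg F\ge0$. It contains $Z\cap Y$. In Case I this follows from (8). In Case II, global sections generate $F$ generically on $Y$, so $\deg F\ge0$ and (5) applies.

The stack $S$ is smooth, because it is open in a vector bundle over an open part of the smooth stack of parabolic pairs $F\subset E$. The fibre of this bundle is $H^0(E(D))^N$ in Case I and $H^0(F(D))^N$ in Case II.

Deformations in $X$ are governed by the complex $\mathcal End_{\rm par}(E)\to E(D)^N$. For $S$, one replaces the first term by its subsheaf preserving $F$, with quotient $\mathcal H$. In Case II one also replaces the second term by $F(D)^N$. So the normal bundle is $\mathcal N=H^1(\mathcal H)$ in Case I, and in Case II it fits in an exact sequence
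$$0\to H^0(\mathcal H)\to H^0(G(D))^N\to\mathcal N\to H^1(\mathcal H)\to0.\tag{9}$$

### 3.4. The degenerations

Inside $E[t,t^{-1}]$, take the Rees module
$$t^{-1}F[t]+E[t]\quad\text{in Case I},\qquad F[t]+tE[t]\quad\text{in Case II},$$
and treat the flags in the same way. This is an equivariant family of parabolic bundles over $\mathbb A^1$, and $s$ is an invariant tuple of sections of its twist by $D$. The fibre at $t=0$ is $F\oplus G$.

- In Case I the weights on $(F,G)$ are $(1,0)$, and $s$ becomes $(0,\bar s)$, where $\bar s$ is its image in $G(D)$.
- In Case II the weights are $(0,-1)$, and $s$ becomes $(s,0)$.

We check that this limit lies in $S$. Both $H^1(F(D))$ and $H^1(G(D))$ vanish, and the subbundle attached to the limit is again $F$. It remains to check $(*)$.

Let $F'\subset F\oplus G$ contain the limit of $s$, and put $G'=F'\cap G$. In Case II, $F'=F\oplus G'$. In Case I, $F'/G'$ injects into $F$, so $h(F'/G')\le h(F)$ by Lemma 6(a) and the maximality of $h(F)$. In both cases
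$$h(F')\le h(F)+h(G').$$
The right side is the value of $h$ on the preimage of $G'$ in $E$. That preimage contains $s$, so the value is $\le0$. We thus have a degeneration of $S$.

### 3.5. The weights

In both cases $\mathcal N$ has pure weight $-1$.

In Case I, $E$ is not semistable, so $\Theta$ has weight $-h(F)<0$ by (6). The weights of $B^\vee$ are $\le0$, so Corollary 3 applies.

In Case II, let $r=\operatorname{rk}F<n$. By (6), $\Theta$ has weight $h(G)$. By $(*)$ and (7),
$$0\le h(G)\le l\chi(G).$$
The weights of $\bigwedge^iB^\vee$ are at most $N(n-r)\deg D$. By (9),
$$\operatorname{rk}\mathcal N=N\chi(G)+N(n-r)\deg D-\chi(\mathcal H).$$
Since $\mathcal H$ has finite colength in $F^\vee\otimes G$, we have $\chi(\mathcal H)\le r\chi(G)-(n-r)\deg F$. So every weight of $\Theta\otimes\bigwedge^iB^\vee\otimes\det\mathcal N$ is at most
$$-(N-r-l)\chi(G)-(n-r)\deg F\ \le\ -\chi(G)-\deg F\ =\ (n-r)(g-1)-d .$$
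Here we used $N-r-l\ge1$, $\chi(G)\ge0$ and $\deg F\ge0$. The last expression is negative: for $g\ge1$ because $d>n(g-1)$, and for $g=0$ because $d\ge0$. So Corollary 3 applies again.

Therefore $\mathbb H(X^{ss},\Theta)\cong\mathbb H(X,\Theta)\cong\mathbb H(X^{\rm gen},\Theta)$. ∎

## 4. Proof of Proposition 5

Write $p=p_j$ and $p'=p'_j$. Define the ambient stack $\widetilde Q$ as we defined $Q_j$, but allow $p'$ to be a base point. Then $Q_{j-1}$ is the open locus in $\widetilde Q$ with no bubble over $p$, and $Q_j$ is the open locus where $p'$ is not a base point. We remove each complement in turn.

In both steps $\mathbb G_m$ acts trivially on the component $C$ and on the bundle over it, so $B$ has weight $0$. Only the factors $\det R\Gamma(E)$ and $\mathbb S_{\lambda_p}(E_{p'})$ contribute to the weights of $\mathcal V$.

For integers $a_1\ge\dots\ge a_n\ge0$, put
$$|a|=\sum_ia_i,\qquad\tau=\sum_i\frac{a_i(a_i+1)}2\ \ge\ |a|.$$
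Every torus weight $(\mu_1,\dots,\mu_n)$ of $\mathbb S_{\lambda_p}$ satisfies $\lambda_{p,n}\le\mu_i\le\lambda_{p,1}$. So (2) gives
$$-(N-n-l)\,\tau\ \le\ \sum_i\mu_ia_i\ \le\ l\,\tau.\tag{10}$$

### Step 1. Removing the bubbles

**Strata.** Suppose there are $m\ge1$ bubbles over $p$. Let $R$ be the last one, and $q$ its node. Then $E|_R\cong\bigoplus\mathcal O(a_i)$, with $a_i\ge0$ because $s$ generates generically.

Stratify $\widetilde Q\setminus Q_{j-1}$ by $(m,a)$. The number $m$ is upper semicontinuous, and for fixed $m$ so is the splitting type. So the finitely many strata can be removed one at a time, each being closed in what remains.

The nodes can be smoothed independently, and $H^1(C',\mathcal End\,E)\to H^1(R,\mathcal End\,E)$ is surjective. Hence each stratum $S$ is smooth. Its normal bundle $\mathcal N$ has a filtration whose quotients are $H^1(R,\mathcal End\,E)$ and $m$ lines, one for each node over $p$. The line for a node is the tensor product of the tangent lines to its two branches.

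**Degeneration.** Locally on $S$, choose homogeneous coordinates $z,w$ on $R$ with $p'=\{z=0\}$ and $q=\{w=0\}$, and choose a splitting of $E|_R$. Then $s|_R$ is a matrix of homogeneous polynomials, and so is the transition matrix between two splittings. In all these matrices substitute
$$(z,w)\mapsto(z,tw).$$
This is a graded ring homomorphism that commutes with rescaling $z$ and $w$, so the local constructions are compatible. It changes nothing at $q$, so the resulting family on $R$ glues to the constant family on the rest of $C'$. The family is equivariant when $z$ and $w$ have weights $0$ and $1$.

The splitting type is unchanged, and $s$ still generates at $q$. Also $H^1(E(D))$ is unchanged: it depends only on the rest of the curve, because $H^1(R,E(-q))=0$. So we have a degeneration of $S$.

**Weights.** The nonzero weights of $R\Gamma(E)$ come from the sections $z^{a_i-b}w^b$ with $1\le b\le a_i$. So $\det R\Gamma(E)$ has weight $\tau$. The fibre $E_{p'}$ has weights $a_i$. Hence the weights of $\mathcal V$ are $-l\tau+\sum\mu_ia_i$, which are $\le0$ by (10).

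The space $H^1(R,\mathcal End\,E)$ is spanned by Čech classes $z^{-b}w^{-c}$ with $b,c\ge1$, which have negative weights. The line for the node $q$ has weight $-1$, and the lines for the other nodes have weight $0$. So $\mathcal N$ has weights $\le0$, and $\det\mathcal N$ has negative weight. Corollary 3 gives
$$\mathbb H(\widetilde Q,\mathcal V)\cong\mathbb H(Q_{j-1},\mathcal V).$$

### Step 2. Removing the base point

**Strata.** Let $T$ be the part of the cokernel of $s$ supported at $p'$, and let $\widetilde E=\ker(E\to T)$. In a local coordinate $z$ at $p'$ we have $T\cong\bigoplus\mathbb C[z]/z^{a_i}$. Stratify $\widetilde Q\setminus Q_j$ by the type $a\ne0$.

Fix $m>\deg E(D)$, so that $m>|a|$ for every type that occurs. Locally on $\widetilde Q$, choose $z$ and a frame of $E$ near $p'$. Reducing $s$ modulo $z^m$ gives a map to the space of $n\times N$ matrices over $\mathbb C[z]/z^m$. The stratum $Z$ of type $a$ is the preimage of the orbit of $(\operatorname{diag}(z^{a_i}),0)$ under row and column operations. There are finitely many orbits, so the strata can be removed one at a time.

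Étale locally on $Z$, the matrix can be put in this normal form modulo $z^m$. By Nakayama's lemma, $\widetilde E$ then has a frame $\epsilon_1,\dots,\epsilon_n$ near $p'$ such that the $z^{-a_i}\epsilon_i$ form a frame of $E$.

Let $S\subset Z$ be the open locus where $H^1(\widetilde E(D))=0$. It contains $Z\cap Y$ by (5). The normal space to the orbit is
$$T^N\big/\{\xi s:\xi\text{ an endomorphism of }E\text{ near }p'\},\tag{11}$$
because the column operations account for $\widetilde E^N$. On $S$, the map $H^0(E(D))^N\to T^N$ is surjective. So the map to matrices is transverse to the orbit, and $S$ is smooth with normal bundle $\mathcal N$ given by (11).

**Degeneration.** Blow up $C'\times\mathbb A^1$ at $(p',0)$, and let $\beta$ be the projection to $C'$. The new marking $\hat p$ is the proper transform of $p'\times\mathbb A^1$. It has the local equation $y=z/t$, of weight $1$.

Let $\widehat E\supset\beta^*\widetilde E$ be the bundle that equals $\beta^*\widetilde E$ away from $\hat p$ and has the frame $y^{-a_i}\epsilon_i$ near $\hat p$. This does not depend on the choices. Changing $z$ multiplies $y$ by a unit. Another admissible frame is $\epsilon_j'=\sum_ig_{ij}\epsilon_i$, where for $a_j>a_i$ the entry $g_{ij}$ is divisible by $z^{a_j-a_i}$ and hence by $y^{a_j-a_i}$.

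The sections $s$ pull back to $\widehat E(D)$, and at $t=1$ we recover the original object. At $t=0$ we get the old curve carrying $(\widetilde E,s)$, together with a new bubble of degree $|a|>0$. The new node is not a base point, the cokernel at $\hat p$ has type $a$, and $H^1(\beta^*\widetilde E(D))=H^1(\widetilde E(D))=0$.

The only condition that can fail is that the old last bubble, if there is one, may now have degree zero. Then the bundle is trivial on it, being generically generated, and we contract it. This is the usual stabilization, given by the relative $\operatorname{Proj}$ of $\det\widehat E$ over $C$. It commutes with base change, and the bundle and its sections descend. It changes neither the cohomology of the bundles nor a neighbourhood of $\hat p$. We obtain a degeneration of $S$.

**Weights.** At $t=0$ we have $T=\bigoplus T_i$, where $T_i$ has the basis $y^{-b}\epsilon_i$, $1\le b\le a_i$, with weights $-b$. So $\mathcal N$ has negative weights by (11). The cohomology of $\beta^*\widetilde E$ has weight $0$, so $\det R\Gamma(\widehat E)$ has the weight of $\det T$, which is $-\tau$. The fibre $\widehat E_{\hat p}$ has weights $-a_i$. By (10), the weights of $\mathcal V$ satisfy
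$$l\tau-\sum\mu_ia_i\ \le\ (N-n)\,\tau .$$

Choose a basis of $\mathbb C^N$ in which $s=(\epsilon_1,\dots,\epsilon_n,0,\dots,0)$ on the new bubble. For a local endomorphism $\xi$ of $\widehat E$, the section $\xi\epsilon_i$ lies in $y^{a_i}\widehat E$, so its component in $T_i$ is zero. Hence (11) surjects equivariantly onto
$$T_1\oplus\dots\oplus T_n\oplus T^{N-n}=T^{N-n+1}.$$
Thus $\det\mathcal N$ has weight at most $-(N-n+1)\tau$, and $\mathcal V\otimes\det\mathcal N$ has weights at most $-\tau<0$. Corollary 3 gives
$$\mathbb H(\widetilde Q,\mathcal V)\cong\mathbb H(Q_j,\mathcal V).$$

This proves Proposition 5, and with it Theorem 1. ∎

## 5. The two corrections are necessary

Nothing in this section is used in the proof of Theorem 1.

**The dual.** Take $g=d=0$, $n=k=1$, $l=2$, $\lambda=(1)$ and $N\ge5$. Then $e=1$, and $U$ is one stable point, so the Verlinde number is $1$. We have $\overline M=\mathbb P^{N-1}$. With the insertion $\mathbb S_\lambda(E^\vee)$, the quasimap invariant would be $\chi(\mathbb P^{N-1},\mathcal O(-2))=0$.

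**The degree.** Take $n=l=2$, $N\ge6$, $d$ even, $k=2m>0$, and every $\lambda_p=(1,0)$. The Verlinde formula and the vanishing of higher cohomology [SuZ, Theorems 1.2 and 1.3] give
$$\chi(U,\Theta_\lambda)=\sum_{v=1}^3\Bigl(\frac{2}{\sin^2(\pi v/4)}\Bigr)^{g-1}\bigl(2\cos(\pi v/4)\bigr)^{2m}=2^{2g-1+m}.$$

For $g=d=0$ and $m=3$ this number is $4$. Stable bundles exist: in $\mathcal O^2$ with six general flags, a line subbundle of degree $-j$ passes through $c\le2j+1$ of the flags and has $h=c-2j-3<0$.

On the other side, $\overline M=\mathrm{Gr}(2,N)$ and $\mathcal V=E^{\otimes6}\otimes(\det E)^{-3}$, with either way of correcting the dual. This bundle is the sum of five trivial line bundles and of bundles $\mathbb S_{(j,-j)}(E)$ with $1\le j\le3$. The latter have no cohomology by Bott's theorem. So the quasimap invariant is $5$, although $d>n(g-1)$. Here $e+\sum_p\lambda_{p,n}=-1$, so the condition $e+\sum_p\lambda_{p,n}\ge0$ in (3) cannot be relaxed to $\ge-1$.

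The failure occurs in every genus. Fix $g$, $N$ and an even $d$, and let $m$ grow. Proposition 5 needs no degree bound, so the quasimap invariant can be computed on the Quot scheme, which does not depend on $m$. By Riemann–Roch it is $4^m$ times a polynomial in $m$. It therefore differs from $2^{2g-1+m}$ for all large $m$.
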